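\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{{\bf E}}
\newcommand{\D}{{\cal D}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Short Proof of Optimal Testing for $k$-Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$-Linear and $k$-Linear$^*$ be the classes of parities of exactly $k$ and of at most $k$ out of $n$ variables. Bshouty proved that both can be tested in polynomial time, non-adaptively and distribution-free, with
$$O\left(k\log k+\frac1\epsilon\right)$$
queries, and that for $k$-Linear$^*$ the error can be one-sided. We give a simpler proof. The tester computes the rank of one matrix and then verifies all its answers together with four extra queries. The analysis consists of a Vandermonde determinant and one Fourier identity. It uses no linearity-testing theorem, self-corrector, hashing, learning algorithm or Chernoff bound.

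We also give a short proof that one-sided testers for $k$-Linear, even adaptive ones, need $\Omega(k\log n+1/\epsilon)$ queries when $2\le k\le\sqrt n$. This is tight, and it implies both of Bshouty's lower bounds.
\end{abstract}

\section{Introduction}

Property testing of Boolean functions goes back to the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}. A natural refinement of their question asks for the number of variables in the linear function. See~\cite{Goldreich} for background.

For $S\subseteq[n]=\{1,\ldots,n\}$ define $\chi_S:\{0,1\}^n\to\{0,1\}$ by $\chi_S(x)=\sum_{i\in S}x_i \bmod 2$. These are the {\it linear} functions. The class $k$-Linear consists of those with $|S|=k$, and $k$-Linear$^*$ of those with $|S|\le k$.

\subsection{The Model}

A tester may query an unknown $f:\{0,1\}^n\to\{0,1\}$ and may draw independent samples from a distribution $\D$ on $\{0,1\}^n$. Call $f$ {\it $\epsilon$-far} from a class $C$ if $\Pr_{x\sim\D}[f(x)\ne g(x)]\ge\epsilon$ for all $g\in C$. An {\it $\epsilon$-tester} for $C$ accepts each member of $C$, and rejects each function $\epsilon$-far from $C$, with probability at least $2/3$.

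The tester is {\it distribution-free} if it does so for every $\D$ without knowing it, and {\it uniform-distribution} if it does so for the uniform $\D$. It is {\it one-sided} if it never rejects a member of $C$; a {\it two-sided} tester need not have this property. It is {\it non-adaptive} if its queries are determined by its coins and samples, before any value of $f$ is seen. Evaluating $f$ on a sample counts as a query. Throughout, $k\ge1$, $0<\epsilon\le1$, and logarithms are to base $2$.

\subsection{Prior Results}

For constant $\epsilon$ and the uniform distribution, Buhrman, Garc\'ia-Soriano, Matsliah and de Wolf~\cite{BGMW} gave a non-adaptive $O(k\log k)$-query tester for $k$-Linear. They combine the BLR test, self-correction, hashing into $O(k^2)$ buckets and noisy group testing. Sa\u{g}lam~\cite{Saglam} proved that $\Omega(k\log k)$ queries are needed when $n$ is large compared with $k^2$, even by adaptive testers.

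Bshouty~\cite{Bshouty} obtained the optimal bound $O(k\log k+1/\epsilon)$ in the distribution-free model. His tester runs the BLR test at distance $\Theta(1/(k\log k))$, so that the nearest linear function can be evaluated by self-correction. One random partition of the variables rules out that this function has more than $8k$ of them. A second partition, followed by Hofmeister's learning algorithm~\cite{Hofmeister}, counts them exactly. A last stage, following Halevy and Kushilevitz~\cite{HK}, compares $f$ with the corrected function on samples.

As far as we know, this is the simplest proof of the full result so far. The recent tester of Arora, Bhattacharyya, George John and Sen~\cite{ABGS} for $k$-linear functions over the reals follows the same plan. Bshouty and Haddad~\cite{BH} give a general uniform-distribution framework for learnable classes of juntas, whose bound has an additive term $k\log^2k/\log\log k$.

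For one-sided testers of $k$-Linear, \cite{Bshouty} records an upper bound of $O(k\log n+1/\epsilon)$. It also proves lower bounds of $\tilde\Omega(k)\log n+\Omega(1/\epsilon)$ in the non-adaptive case and $\tilde\Omega(\sqrt k)\log n+\Omega(1/\epsilon)$ in the adaptive case.

\subsection{Our Results}

We reprove the main result of~\cite{Bshouty}, which is the following pair of theorems.

\begin{theorem}\label{T1}
The class $k$-Linear$^*$ has a one-sided, non-adaptive, distribution-free $\epsilon$-tester that runs in polynomial time and uses $O(k\log k+1/\epsilon)$ queries.
\end{theorem}

\begin{theorem}\label{T2}
The class $k$-Linear has a two-sided, non-adaptive, distribution-free $\epsilon$-tester that runs in polynomial time and uses $O(k\log k+1/\epsilon)$ queries.
\end{theorem}

The whole proof is in Section~\ref{S:tester}, and it covers all $k$ and $n$. Beyond linear algebra and the orthonormality of characters, it uses only the Schwartz--Zippel lemma.

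Independently of this, Section~\ref{S:lower} replaces the two lower bounds of~\cite{Bshouty} by a single tight one, which we have not seen stated elsewhere.

\begin{theorem}\label{T3}
Let $2\le k\le\sqrt n$ and $2^{-n}\le\epsilon\le1/8$. A one-sided uniform-distribution $\epsilon$-tester for $k$-Linear, adaptive or not, needs at least $\max\{(k/8)\log n,\ 1/(3\epsilon)\}$ queries.
\end{theorem}

\section{Overview of the Testers and the Lower Bound}

We describe the ideas and where they come from.

\subsection{The Testers}

Suppose first that $f=\chi_S$. Give each variable a random label $\alpha_i$ from a field of characteristic two and size $O(k^2)$. A power sum $\sum_{i\in S}\alpha_i^j$ can be read with $O(\log k)$ queries, one for each bit. The Hankel matrix of the first $2k+1$ power sums never has rank above $|S|$, and usually has rank $\min\{|S|,k+1\}$. So one rank computation handles both classes, however large $S$ is.

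This use of Hankel matrices is well known. It appears in Peterson's decoder for BCH codes~\cite{Peterson} and in the sparse interpolation of Ben-Or and Tiwari~\cite{BT}. Lemma~\ref{L:rank} is essentially the degree-one case of the early termination argument of Kaltofen and Lee~\cite{KL}. Grigorescu, Jung and Rubinfeld~\cite{GJR} use such matrices to test sparsity of polynomials over large fields, and~\cite{ABGS} does so over the reals.

For a general $f$, we do not try to find a nearby linear function. We query $f$ itself on the points needed for the matrix and on the samples. Then we check that shifting a random point by a random subset sum of all these points changes $f$ by the sum of the corresponding answers. The advantage of this check over a coin toss is exactly the Fourier weight of the sets $S$ for which $\chi_S$ explains every answer. If $f$ is far from the class, each fixed $S$ is unlikely both to explain the answers and to pass the rank test. The samples expose it when $\chi_S$ is in the class, and the rank exposes it otherwise. The weights sum to $1$, so averaging over $S$ finishes the proof.

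Checking a random subset sum is a standard device for batch verification~\cite{BGR}, and the Fourier analysis of linearity tests is due to Bellare et al.~\cite{BCHKS}. Lemma~\ref{L:check} is a form of the familiar formula for the Fourier weight of a coset, used for example by Gopalan et al.~\cite{GOSSW}. Our contribution is to see that this formula does the work of the linearity test, the self-corrector and the consistency test together, and to combine it with the rank test.

\subsection{The Lower Bound for One-sided Testers}

As in~\cite{Bshouty}, a rejecting run on a parity of fewer than $k$ variables gives a linear code with a forbidden weight. We arrange for that weight to be a power of two and apply the intersection theorem of Frankl and Wilson~\cite{FW}. For earlier work on codes with a forbidden weight, see~\cite{EFIN}.

\section{The Testers for $k$-Linear$^*$ and $k$-Linear}\label{S:tester}

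In this section we prove Theorems~\ref{T1} and~\ref{T2}.

\subsection{Notations}

Strings are added bitwise modulo $2$. Let $K$ be the field with $2^\ell$ elements, where $\ell=\lceil\log(9(k+1)^2)\rceil$. Fix a basis of $K$ over $F_2$, so that its elements are $\ell$-bit strings and addition is bitwise.

A vector $u\in K^n$ has $\ell$ {\it slices} in $\{0,1\}^n$: the $c$th slice lists the $c$th bits of $u_1,\ldots,u_n$. Let $f[u]\in K$ be the element whose $c$th bit is the value of $f$ on the $c$th slice. Since addition is bitwise,
\begin{equation}\label{E:slice}
\chi_S[u]=\sum_{i\in S}u_i .
\end{equation}
For $\alpha\in K^n$ write $\alpha^j=(\alpha_1^j,\ldots,\alpha_n^j)$, and define the $(k+1)\times(k+1)$ matrix over $K$
$$H_f(\alpha)=\left(f[\alpha^{a+b-1}]\right)_{a,b\in[k+1]}.$$
It depends only on the values of $f$ on the slices of $\alpha^1,\ldots,\alpha^{2k+1}$.

\subsection{The Tester}

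Figure~\ref{F:tester} gives the tester for both classes.

\begin{figure}[h!]
\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf Rank-and-Check}
\begin{enumerate}
\item {\bf The list.} Choose $\alpha\in K^n$ uniformly, and draw $t=\lceil3/\epsilon\rceil$ samples from $\D$. Let $y^{(1)},\ldots,y^{(m)}$ be the slices of $\alpha^1,\ldots,\alpha^{2k+1}$ followed by the samples. Query $f$ on all of them.
\item {\bf The rank test.} For $k$-Linear$^*$, reject if $\rank H_f(\alpha)>k$.\\
For $k$-Linear, reject if $\rank H_f(\alpha)\ne k$.
\item {\bf The check.} Twice, independently, choose uniform $z\in\{0,1\}^n$ and $R\subseteq[m]$, and reject unless
\begin{equation}\label{E:check}
f\Big(z+\sum_{j\in R}y^{(j)}\Big)=f(z)+\sum_{j\in R}f(y^{(j)})\pmod 2.
\end{equation}
\item Accept.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{The tester for $k$-Linear$^*$ and $k$-Linear.}\label{F:tester}
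\end{figure}

No query depends on an answer, and the number of queries is
$$m+4=(2k+1)\ell+\lceil3/\epsilon\rceil+4=O(k\log k+1/\epsilon).$$
Since $|K|=O(k^2)$, an irreducible polynomial defining $K$ can be found by exhaustive search. The rank is found by Gaussian elimination. Hence the time is polynomial in $n$, $k$ and $1/\epsilon$.

\subsection{Correctness of the Tester}

We need one lemma for step 2 and one for step 3. The first uses the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}: a nonzero polynomial of total degree $d$ over $K$ vanishes at a uniformly random point with probability at most $d/|K|$.

\begin{lemma}\label{L:rank}
Let $S\subseteq[n]$ and $r=\min\{|S|,k+1\}$. Then $\rank H_{\chi_S}(\alpha)\le r$ for every $\alpha\in K^n$, with equality for at least an $8/9$ fraction of them.
\end{lemma}

\begin{proof}
By (\ref{E:slice}), the $(a,b)$ entry is $\sum_{i\in S}\alpha_i^{a+b-1}$. Thus
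$$H_{\chi_S}(\alpha)=\sum_{i\in S}\alpha_i\,v_iv_i^{T},\qquad v_i=(1,\alpha_i,\ldots,\alpha_i^k)^T,$$
is a sum of $|S|$ matrices of rank at most one. This gives the inequality, and settles the case $r=0$.

For $r\ge1$, the determinant of the top left $r\times r$ block is a polynomial in $\alpha$ of degree at most $\sum_{a=1}^r(2a-1)=r^2$. To see that it is nonzero, give $r$ of the $\alpha_i$ with $i\in S$ distinct nonzero values $\beta_1,\ldots,\beta_r$, and set the rest to $0$. The block becomes $V\,{\rm diag}(\beta_1,\ldots,\beta_r)\,V^T$, where $V=(\beta_i^{a-1})_{a,i\in[r]}$ is an invertible Vandermonde matrix. So the determinant vanishes with probability at most $r^2/|K|\le1/9$.
\end{proof}

\begin{lemma}\label{L:check}
For every $f$ there are weights $w_S\ge0$, $S\subseteq[n]$, with sum $1$ and the following property. For every list $y^{(1)},\ldots,y^{(m)}$, equation (\ref{E:check}) holds with probability $(1+W)/2$ over $z$ and $R$, where $W$ is the total weight of the sets $S$ such that $\chi_S$ agrees with $f$ on the whole list.
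\end{lemma}

\begin{proof}
Expand $(-1)^f=\sum_Sc_S(-1)^{\chi_S}$ in the orthonormal basis of characters, and put $w_S=c_S^2$. By orthonormality, for every $u\in\{0,1\}^n$,
$$\E_z\left[(-1)^{f(z+u)+f(z)}\right]=\sum_Sw_S(-1)^{\chi_S(u)}.$$
Taking $u=0$ shows that the weights sum to $1$. Now take $u=\sum_{j\in R}y^{(j)}$, multiply by $(-1)^{\sum_{j\in R}f(y^{(j)})}$, and average over $R$. This gives
$$2\,\Pr[\mbox{(\ref{E:check}) holds}]-1=\sum_Sw_S\prod_{j=1}^m\frac{1+(-1)^{\chi_S(y^{(j)})+f(y^{(j)})}}{2}.$$
The product is $1$ if $\chi_S$ agrees with $f$ on the whole list, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Let $C$ be the class being tested.

\medskip\noindent
{\bf Completeness}: A linear function always satisfies (\ref{E:check}). By Lemma~\ref{L:rank}, a function in $k$-Linear$^*$ always passes its rank test, and a function in $k$-Linear passes its rank test with probability at least $8/9$.

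\medskip\noindent
{\bf Soundness}: Let $f$ be $\epsilon$-far from $C$. Say that $S$ {\it survives} if $\chi_S$ agrees with $f$ on the whole list and the rank test passes. Each fixed $S$ survives with probability at most $1/9$:
\begin{itemize}
\item If $\chi_S\in C$, it agrees with $f$ on all the samples with probability at most $(1-\epsilon)^t\le e^{-3}<1/9$.
\item If $\chi_S\notin C$, the rank test rejects the value $\min\{|S|,k+1\}$. Agreement on the list gives $H_f(\alpha)=H_{\chi_S}(\alpha)$. So survival requires $\rank H_{\chi_S}(\alpha)\ne\min\{|S|,k+1\}$, which has probability at most $1/9$ by Lemma~\ref{L:rank}.
\end{itemize}
Fix the outcome of step 1. If the rank test fails, the tester rejects. Otherwise, by Lemma~\ref{L:check}, it accepts with probability $(1+W)^2/4\le1/4+3W/4$, where $W\le 1$ is the total weight of the surviving sets. The weights depend only on $f$, so averaging over step 1 gives
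$$\Pr[\mbox{accept}]\le\frac14+\frac34\sum_Sw_S\,\Pr[S\mbox{ survives}]\le\frac14+\frac34\cdot\frac19=\frac13.$$
\end{proof}

\section{Lower Bound}\label{S:lower}

In this section we prove Theorem~\ref{T3}. We use the following case of the Frankl--Wilson theorem~\cite{FW}, and include its standard proof.

\begin{lemma}\label{L:FW}
Let $p$ be a power of two, possibly $1$. A family of $(2p-1)$-subsets of $[N]$, no two of which share exactly $p-1$ elements, has at most $\binom N{p-1}$ members.
\end{lemma}

\begin{proof}
For a member $A$, let $v_A$ be the vector over $F_2$, indexed by the $(p-1)$-subsets of $[N]$, that marks those contained in $A$. Then $\langle v_A,v_B\rangle=\binom{|A\cap B|}{p-1}\bmod 2$. Since $(1+x)^{p+s}=(1+x^p)(1+x)^s$ over $F_2$, we have $\binom{p+s}{p-1}\equiv\binom s{p-1}\pmod 2$. So for $0\le s<2p$, the number $\binom s{p-1}$ is odd exactly when $s\in\{p-1,2p-1\}$. The Gram matrix of the $v_A$ is therefore the identity, and they are linearly independent.
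\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let the tester make $q$ queries, and regard its uniform samples as part of its random seed. Recall that distinct linear functions differ on half of $\{0,1\}^n$.

Choose a power of two $p$ with $2p\le k<4p$. Put $N=n-k+2p$ and $h=\chi_{[n]\setminus[N]}$. This function has $k-2p$ variables, so it is $1/2$-far from $k$-Linear. Fix a seed on which the tester rejects $h$. Color each $(2p-1)$-subset $A$ of $[N]$ by the values of $\chi_A$ on the queries of this run. There are at most $2^q$ colors.

Suppose $A$ and $B$ have the same color and $|A\cap B|=p-1$. Then $h+\chi_A+\chi_B$ has exactly $(k-2p)+2p=k$ variables and gives the same answers as $h$. It is therefore rejected, which a one-sided tester cannot do. So Lemma~\ref{L:FW} applies to every color class, and
$$2^q\ \ge\ \frac{\binom N{2p-1}}{\binom N{p-1}}=\prod_{i=p}^{2p-1}\frac{N-i+1}{i}\ \ge\ \left(\frac{n-k+2}{k-1}\right)^p\ \ge\ \left(\frac nk\right)^p\ \ge\ n^{k/8}.$$
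The last two steps use $n\ge k^2$ and $p>k/4$.

The bound in $\epsilon$ is folklore. Take $g\in k$-Linear and flip it on a uniformly random set of $\lceil\epsilon2^n\rceil\le2\epsilon2^n$ points. The result is at distance between $\epsilon$ and $1/4$ from $g$, and hence at distance at least $1/4$ from every other linear function. So it is $\epsilon$-far from $k$-Linear. For each seed, it can be rejected only if one of the queries in the run on $g$ was flipped, which has probability at most $2\epsilon q$. Hence $2\epsilon q\ge2/3$.
\end{proof}

\end{document}
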